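\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tors}{tors}

\title[Rigidity of Cayley graphs of Abelian groups]
  {Why are Cayley graphs of finitely generated Abelian groups rigid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  L\"oh proved that every isomorphism between Cayley graphs of finitely
  generated Abelian groups is affine modulo torsion. We give a short,
  self-contained proof of this theorem: modulo torsion, such an
  isomorphism is a harmonic function, and the maximum principle forces
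  its increments to be constant.
\end{abstract}

\maketitle

\section{Introduction}

A Cayley graph without its edge labels retains only part of the
structure of the underlying group. For a finite group, it may retain
nothing but the order. For a finitely generated Abelian group,
L\"oh~\cite{loeh} showed that it always retains the affine structure of
the torsion-free quotient.

The purpose of this article is to derive her result
(Theorem~\ref{mainthm}) from the fact that every point of this quotient
is the average of its neighbours. We first fix the terminology.

\begin{defi}[Cayley graph]
  For a subset~$S$ of an Abelian group~$G$, we denote by~$\Cay(G,S)$
  the simple, undirected, unlabelled graph on the set~$G$ in which $x$
  and~$y$ are adjacent precisely when
  $y-x \in (S \cup -S)\setminus\{0\}$.
\end{defi}

We write $\tors G$ for the torsion subgroup of~$G$. If $G$ is finitely
generated, then $\tors G$ is finite and $G \cong \Z^r \times \tors G$,
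where $r$ is the \emph{rank} of~$G$. An \emph{affine isomorphism} is a
group isomorphism followed by a translation.

Rigidity was first established in the torsion-free case, by M\"oller
and Seifter~\cite{moellerseifter} using work of Trofimov, and then in an
elementary way by Ryabchenko~\cite{ryabchenko} (see also the account by
Morris~\cite{morris}). The general statement reads as follows.

\begin{thm}[Cayley graph rigidity; L\"oh~{\cite[Theorem~1.3]{loeh}}]
  \label{mainthm}
  Suppose that the Abelian groups $G$ and~$G'$ are generated by finite
  sets $S$ and~$S'$. Then for every graph isomorphism
  $\varphi \colon \Cay(G,S) \longrightarrow \Cay(G',S')$, the map
  \begin{align*}
    \overline\varphi \colon G/\tors G & \longrightarrow G'/\tors G' \\
    [x] & \longmapsto [\varphi(x)]
  \end{align*}
  is well-defined and is an affine isomorphism.
\end{thm}

L\"oh's proof studies quasi-convex geodesic lines in the direction of a
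longest generator, counts geodesics to control their images, and
proceeds by induction on the generating set. Morris, Morris, and
Verret~\cite{mmv} extended the theorem to nilpotent groups. Their
argument also gives the shortest earlier proof of the Abelian case that
we know. They use L\"oh's count of geodesics to show that cosets of the
torsion subgroup are preserved, and then apply Ryabchenko's theorem to
the quotients.

The proof below uses neither geodesics nor an induction on generators or
rank, and it does not pass through the torsion-free case. The map
$f \colon x \mapsto [\varphi(x)]$ is harmonic. Each increment
$x \mapsto f(x+g)-f(x)$ is therefore harmonic as well. It takes only
finitely many values, so it is constant. That torsion cosets are
preserved comes out as a by-product.

The ingredients are classical. Lipschitz harmonic functions on finitely
generated Abelian groups are known to be affine~\cite{heilbronn,hjl}.
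The usual argument applies the Choquet--Deny theorem~\cite{choquetdeny}
to the increments; see, for instance, \cite[Section~3]{mst}. We use the
same device, but for integer-valued functions the maximum principle can
take the place of that theorem. Moreover, harmonic (or barycentric)
placements are a standard way to realise symmetries of periodic graphs
by affine maps, as in the work of Kotani and Sunada~\cite{kotanisunada}
and of Delgado-Friedrichs~\cite{delgado}. Our contribution is the
observation that these ideas prove Theorem~\ref{mainthm} in a few lines,
which we have not seen in the literature. None of the cited results is
used in the proof.

As in L\"oh's article, the theorem leads to a classification:

\begin{cor}[{L\"oh~\cite[Corollary~1.4]{loeh}}]\label{maincor}
  For finitely generated Abelian groups $G$ and~$G'$, the following are
  equivalent:
  \begin{enumerate}
    \item There are finite generating sets $S$ of~$G$ and $S'$ of~$G'$
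      such that $\Cay(G,S) \cong \Cay(G',S')$.
    \item The ranks of $G$ and~$G'$ agree, and $|\tors G| = |\tors G'|$.
  \end{enumerate}
\end{cor}

Section~\ref{sec:harmonic} recalls the maximum principle,
Section~\ref{sec:proofthm} proves Theorem~\ref{mainthm}, and
Section~\ref{sec:proofcor} derives Corollary~\ref{maincor}.
Section~\ref{sec:local}, on which the earlier sections do not depend,
shows that rigidity can already be seen in balls of radius~$2$.

\section{Harmonic functions on graphs}\label{sec:harmonic}

We need only one definition and one standard fact.

\begin{defi}[harmonic function]
  A $\Z^r$-valued function~$h$ on the vertices of a locally finite graph
  is \emph{harmonic} if every vertex~$x$ satisfies
  \[ \sum_{y \text{ adjacent to } x} \bigl( h(y) - h(x) \bigr) = 0.
  \]
\end{defi}

\begin{prop}[maximum principle]\label{prop:max}
  On a connected, locally finite graph, a harmonic function~$h$ with
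  only finitely many values is constant.
\end{prop}
\begin{proof}
  Treating each coordinate separately, we may assume that $h$ takes
  values in~$\Z$. Let $x$ be a vertex at which $h$ is maximal. No term
  of the sum above is positive, so all terms are zero. Thus $h$ is also
  maximal at every neighbour of~$x$, and by connectedness at every
  vertex.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proofthm}

\begin{proof}[Proof (of Theorem~\ref{mainthm})]
  Without changing the graphs, we can arrange that $S=-S$ and $S'=-S'$
  and that neither set contains~$0$. After composing~$\varphi$ with a
  translation of~$G'$, we also have $\varphi(0)=0$. Let
  $\pi \colon G' \longrightarrow G'/\tors G' \cong \Z^r$ be the
  projection, and put
  \[ f := \pi \circ \varphi \colon G \longrightarrow \Z^r.
  \]

  \emph{Step~1 ($f$ is harmonic):}
  Let $x \in G$. The isomorphism~$\varphi$ maps the set~$x+S$ of
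  neighbours of~$x$ bijectively onto the set~$\varphi(x)+S'$ of
  neighbours of~$\varphi(x)$. Hence
  \[ \sum_{s \in S} \bigl( f(x+s) - f(x) \bigr)
     = \sum_{s' \in S'} \pi(s').
  \]
  Since $S'=-S'$, the right-hand side is an element of~$\Z^r$ equal to
  its own negative, so it is~$0$.

  \emph{Step~2 ($f$ is additive):}
  Fix $g \in G$ and consider
  \[ h(x) := f(x+g) - f(x).
  \]
  As $G$ is Abelian, $x \mapsto x+g$ is an automorphism of~$\Cay(G,S)$.
  So $h$ is a difference of two harmonic functions, and thus harmonic.

  Write $g$ as a sum of $n$~elements of~$S$. For every~$x$ there is then
  a walk of length~$n$ from~$x$ to~$x+g$. Its image under~$\varphi$
  shows that $\varphi(x+g)-\varphi(x)$ is a sum of $n$~elements of the
  finite set~$S'$. Therefore $h$ has only finitely many values.

  By Proposition~\ref{prop:max}, $h$ is constant. Since $h(0)=f(g)$, we
  get $f(x+g)=f(x)+f(g)$ for all~$x \in G$.

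  \emph{Step~3 (passing to the quotient):}
  Being a homomorphism to a torsion-free group, $f$ vanishes
  on~$\tors G$. So $\overline\varphi$ is a well-defined homomorphism.
  Likewise, $\varphi^{-1}$ induces a well-defined homomorphism
  $[x'] \mapsto [\varphi^{-1}(x')]$, and this is inverse
  to~$\overline\varphi$.
\end{proof}

\section{Recovering the rank and the order of the torsion subgroup}
\label{sec:proofcor}

The corollary now follows by L\"oh's argument~\cite[Section~4]{loeh}.

\begin{proof}[Proof (of Corollary~\ref{maincor})]
  Let $\varphi \colon \Cay(G,S) \longrightarrow \Cay(G',S')$ be an
  isomorphism as in~(1). By Theorem~\ref{mainthm}, the groups
  $G/\tors G$ and $G'/\tors G'$ are isomorphic, so the ranks agree.
  Because $\varphi$ and~$\overline\varphi$ are both bijective, $\varphi$
  maps $\tors G$ onto $\varphi(0)+\tors G'$. Hence
  $|\tors G|=|\tors G'|$.

  Now assume~(2), and write $G = \Z^r \times T$ and
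  $G' = \Z^r \times T'$ with finite groups $T$ and~$T'$ of the same
  order. Let $E$ be a basis of~$\Z^r$ and put
  \[ S := (E \times \{0\}) \cup (\{0\} \times T),
     \qquad
     S' := (E \times \{0\}) \cup (\{0\} \times T').
  \]
  In either Cayley graph, $(v,t)$ and~$(w,u)$ are adjacent if and only
  if $t=u$ and $w-v \in E \cup -E$, or $v=w$ and $t \neq u$. Thus, for
  any bijection $\beta \colon T \longrightarrow T'$, the map
  $(v,t) \mapsto (v,\beta(t))$ is a graph isomorphism.
\end{proof}

The choice $T=\Z/4$ and $T'=\Z/2 \times \Z/2$ shows that one cannot
avoid dividing by the torsion subgroups in Theorem~\ref{mainthm}.

\section{Rigidity in balls of radius two, an alternative approach}
\label{sec:local}

The maximum principle is a global argument. It can be traded for a
finite computation, which yields a local form of the theorem. The
computation is a variant of the discrete Bochner formula that gives
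Cayley graphs of Abelian groups non-negative
curvature~\cite{chungyau,linyau}.

\begin{prop}[local rigidity]\label{prop:local}
  Let $S$ and~$S'$ be finite symmetric generating sets, not
  containing~$0$, of Abelian groups $G$ and~$G'$. Let $B$ be the ball of
  radius~$2$ around~$0$ in~$\Cay(G,S)$. Suppose that
  $\varphi \colon B \longrightarrow G'$ satisfies $\varphi(0)=0$ and
  maps $x+S$ bijectively onto $\varphi(x)+S'$ for each
  $x \in \{0\} \cup S$. Then for all $s,t \in S$,
  \[ \varphi(s+t) - \varphi(s) - \varphi(t) \in \tors G'.
  \]
\end{prop}
\begin{proof}
  Define $f := \pi \circ \varphi$ as before, with values in the
  Euclidean space $\R^r \supset \Z^r$, and put
  \[ m_{st} := f(s+t) - f(s) - f(t) = m_{ts}.
  \]
  Fix $s \in S$. The hypothesis for $x=0$ and for $x=s$ implies that
  the families $\bigl(f(t)\bigr)_{t \in S}$ and
  $\bigl(f(t)+m_{st}\bigr)_{t \in S}$ are both rearrangements of
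  $\bigl(\pi(s')\bigr)_{s' \in S'}$. Comparing their sums, and the sums
  of their squared norms, we find
  \[ \sum_{t \in S} m_{st} = 0
     \qquad\text{and}\qquad
     \sum_{t \in S} \|m_{st}\|^2
     = -2 \sum_{t \in S} \bigl\langle f(t), m_{st} \bigr\rangle.
  \]
  By symmetry, the first equation also gives
  $\sum_{s \in S} m_{st} = 0$ for every~$t \in S$. Summing the second
  equation over~$s$ therefore yields
  \[ \sum_{s,t \in S} \|m_{st}\|^2
     = -2 \sum_{t \in S}
       \Bigl\langle f(t), \sum_{s \in S} m_{st} \Bigr\rangle
     = 0.
  \]
  So all~$m_{st}$ vanish, which is the claim.
\end{proof}

This proposition can replace Steps~1 and~2 of
Section~\ref{sec:proofthm}. In the notation of that section, apply it to
the map $y \mapsto \varphi(x+y)-\varphi(x)$ for each $x \in G$. This gives
\[ f(x+s+t)-f(x+s) = f(x+t)-f(x)
\]
for all $s,t \in S$. By connectedness, $f(x+t)-f(x)$ is independent
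of~$x$, and hence equal to~$f(t)$. Since every element of~$G$ is a sum
of elements of~$S$, it follows that $f$ is additive.

\end{document}
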